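# Every Borel\* set can be Δ¹₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let κ be uncountable with $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$. We construct a cofinality-preserving forcing extension in which the Borel\* subsets of $\kappa^\kappa$ are exactly the $\Delta^1_1$ sets. This answers a question of Friedman, Hyttinen and Kulikov. The equality can hold at all uncountable regular cardinals simultaneously, and no large cardinals are needed.

## 1. Introduction

Let κ be uncountable with $\kappa^{<\kappa}=\kappa$, and give $\kappa^\kappa$ the bounded topology. A set is $\Sigma^1_1$ if it is the projection of a closed set. It is $\Delta^1_1$ if both it and its complement are $\Sigma^1_1$.

Mekler and Väänänen [MV] generalized Blackwell's game definition of the Borel sets. A *Borel\* code* is a pair $X=(U,\Lambda)$. Here $U$ is a rooted tree of size at most κ with no chain of size κ, in which every chain has a unique supremum. The function Λ assigns a basic open set to each leaf, and ∪ or ∩ to every other node.

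A *strategy* $f$ chooses an immediate successor of each ∪-node. A leaf $w$ *follows* $f$ if $f(u)\le w$ for every ∪-node $u<w$. We write $x\in X$ if there is a strategy $f$ such that $x\in\Lambda(w)$ for every leaf $w$ following $f$. Sets defined in this way are *Borel\**.

In ZFC, $\Delta^1_1\subseteq\mathrm{Borel}^*\subseteq\Sigma^1_1$ [MV, FHK]. The following question appears in [FHK], [HK, Open Question 1.9] and [KLLS].

> Is it consistent that $\mathrm{Borel}^*=\Delta^1_1$ for an uncountable $\kappa=\kappa^{<\kappa}$?

### Previous results

- In $L$, $\Delta^1_1\subsetneq\mathrm{Borel}^*=\Sigma^1_1$ [FHK].
- Hyttinen and Kulikov [HK] forced $\Delta^1_1\subsetneq\mathrm{Borel}^*\subsetneq\Sigma^1_1$. They considered a positive answer to the question very unlikely.
- The club filter on $\omega_1$, a particular Borel\* set, can be $\Delta^1_1$. This is due to Mekler–Shelah [MS] and Hyttinen–Rautila [HR]. Friedman, Wu and Zdomskyy [FWZ] treated the club filter on other successor cardinals.
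- Hoffelner [H2] recently forced, over $L$ and for $\kappa=\omega_1$, a consequence of the equality: disjoint $\Sigma^1_1$ sets are separated by $\Delta^1_1$ sets. He left open both the equality and the case $\kappa>\omega_1$.

### New results

**Theorem A.** Suppose κ is uncountable, $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$. There is a ${<}\kappa$-directed closed, $\kappa^+$-c.c. poset of size $\kappa^+$ which forces $\mathrm{Borel}^*=\Delta^1_1$ on $\kappa^\kappa$.

**Theorem B.** If ZFC is consistent, then so is ZFC + GCH together with the following statements for every uncountable regular κ.

1. $\mathrm{Borel}^*=\Delta^1_1$ on $\kappa^\kappa$. In particular, Borel\* is closed under complements.
2. Any two disjoint $\Sigma^1_1$ subsets of $\kappa^\kappa$ are separated by a $\Delta^1_1$ set.
3. In a countable relational vocabulary, an isomorphism-invariant set of structures with universe κ is Borel\* if and only if it is definable in the infinitely deep logic $M_{\kappa^+\kappa}$. This logic is closed under negation on structures of size κ.

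### Method

We start from an idea of Larson and Shelah [LS, §1.2]. They add a diamond sequence σ by initial segments and then destroy selected stationary sets of correct guesses. They control the whole iteration by choosing $\sigma_\delta$ last, after building a generic filter over a model of height δ.

We use this to *certify* that $x\notin X$: we add a generic $c$ and make the set of correct guesses of $(x,c)$ nonstationary. Later forcing might add a strategy witnessing $x\in X$. So we certify $x$ only if no permitted forcing does this. A dichotomy of this kind underlies Hoffelner's hierarchies of allowable forcings [H1, H2].

The difficulty is the other case. A forcing $R$ that puts $x$ into $X$ may also issue false certificates. We replace it by a new forcing $R^U$, which spreads partial $R$-generic filters along the game tree $U$. This still adds a strategy. However, any certificate issued by $R^U$ would reveal a κ-branch of $U$.

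## 2. Conventions

Fix κ as in Theorem A. *Small* means of size less than κ. A forcing is *distributive* if it adds no small sequences of ordinals. A *κ-branch* is a downward closed chain of order type κ. In a tree of sequences we identify a branch with its union.

We use the above definition of "$x\in X$" in all extensions, even those in which $U$ has acquired a κ-branch. The statement is upward absolute.

A *model* is a small $N\prec H(\kappa^{++})$ with $\delta_N=N\cap\kappa\in\kappa$. Small elements of $N$ are subsets of $N$. A *filtration* is a continuous increasing sequence $\langle N_\delta:\delta\in E\rangle$ of models, where $E\subseteq\kappa$ is club and $N_\delta\cap\kappa=\delta$. It *contains* $a$ if all its members do.

For a forcing $R\in N$, an *$N$-generic filter* is a filter $g$ on $R\cap N$ meeting every dense subset of $R$ that belongs to $N$. Distinct $N$-generic filters contain incompatible conditions. We say that $g$ forces a statement if one of its members does. A *bound* for $g$ is a condition forcing $g\subseteq\dot G$. In a separative forcing this is just a lower bound.

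We use two standard facts.

**(F1)** If a generic filter $G$ contains an $N$-generic filter $g$, then $G\cap N=g$. Moreover $N[G]$ is a model in the extension, and its intersection with the ground universe is $N$.

**(F2)** Let $R\in H(\kappa^{++})$ be distributive. Given $p\in R$ and a small set of parameters, there are a model $N$ containing the parameters and an $N$-generic filter $g\ni p$ with a bound. If $|R|\le\kappa$, $\langle N_\delta\rangle$ is a filtration containing $R$, and $G$ is generic, then for club many δ the set $G\cap N_\delta$ is an $N_\delta$-generic filter with a bound.

For (F2), work in the extension and close off under choosing members of $G$ in dense sets. The resulting small sets lie in the ground universe by distributivity.

All iterations before Section 7 have supports of size less than κ. For standard facts about iterations and quotients see [B, C].

## 3. Admissible forcing

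Let $\Omega=\kappa^3$. Write a sequence $z$ of elements of Ω as a triple $(z^0,z^1,z^2)$ of sequences of ordinals. Fix distinct $t_\zeta\in\kappa^\kappa$ for $\zeta<\kappa^+$.

Let $\mathbb S$ add, by initial segments, a sequence $\sigma=\langle\sigma_\delta:\delta<\kappa\rangle$ with $\sigma_\delta\in\Omega^\delta\cup\{*\}$. Put $W_0=V[\sigma]$. For $z\in\Omega^\kappa$ let
$$S_z=\{\delta:\sigma_\delta=z{\restriction}\delta\}.$$
Models in extensions of $W_0$ are assumed to contain σ and $\langle t_\zeta\rangle$.

Let $\mathbb C$ consist of the closed bounded subsets of $\{\delta:\sigma_\delta=*\}$, ordered by end extension. This forcing is used only in proofs. The pairs $(s,\check c)$ with $\operatorname{dom}s=\max c+1$ form a dense ${<}\kappa$-closed subset of $\mathbb S*\dot{\mathbb C}$. Hence $\mathbb C$ is distributive in $W_0$.

A *good universe* is an extension of $W_0$ by a forcing $P$ of size at most κ such that $P\times\mathbb C$ is distributive. We work in a good universe $W$.

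An *annotation* of a forcing $R$ is a family $\langle\dot T_i,\ell(i):i\in I\rangle$. Here $\ell(i)<\kappa^+$ is the *label* of $\dot T_i$, and $\dot T_i$ names a possibly empty subtree of $\Omega^{<\kappa}$ all of whose nodes satisfy $z^0\subseteq t_{\ell(i)}$. We call the $\dot T_i$ the *trees of $R$*.

For an $N$-generic filter $g$ and $i\in I\cap N$, put
$$T_i[g]=\{z\in\Omega^{<\kappa}\cap N: g\text{ forces }z\in\dot T_i\}.$$
We say that $g$ *hits* $\dot T_i$ if $\sigma_{\delta_N}\ne *$ and every proper initial segment of $\sigma_{\delta_N}$ lies in $T_i[g]$. We say that $g$ *misses* if it hits no $\dot T_i$ with $i\in I\cap N$.

A *pattern* is a small partial function $s$ from κ to κ. It is *above* δ if $\operatorname{dom}s\cap\delta=\emptyset$. A tree *obeys* $s$ if each of its nodes $z$ satisfies $z^2(\alpha)=s(\alpha)$ whenever both sides are defined.

**Definition 3.1.** An annotated forcing $R$ with $|R|,|I|\le\kappa$ is *admissible* if (A0) holds, and (A1) and (A2) hold for every model $N$ containing $R$ and its annotation and every $N$-generic $g$.

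- **(A0)** $R\times\mathbb C$ is distributive.
- **(A1)** If $g$ misses and $s$ is a pattern above $\delta_N$, then $g$ has a bound forcing that $\dot T_i$ obeys $s$ for all $i\in I\cap N$.
- **(A2)** If $g$ has a bound, then $g$ misses.

This refines Shelah's $S$-completeness [Sh, Ch. V]. An admissible extension of a good universe is good.

*It suffices to check (A1) and (A2) on the members of one filtration.* Suppose they hold there. By elementarity, any model $N$ containing the annotated forcing contains a continuous increasing sequence of small sets $N_\delta$ which cover $R\cup I\cup\Omega^{<\kappa}$, satisfy $N_\delta\cap\kappa=\delta$, and satisfy (A1) and (A2). For $\delta=\delta_N$ we have $N_\delta\subseteq N$, and these two sets have the same traces on $R$, $I$ and $\Omega^{<\kappa}$. So the clauses hold for $N$.

In particular, we may assume that $N$ contains any fixed parameters. Admissibility is therefore invariant under forcing equivalence, and it passes to the cone below a condition. We also call a larger poset admissible if it is equivalent to an admissible one.

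### The certifying forcing

Let $\zeta<\kappa^+$ and $x\in\kappa^\kappa$. Apart from a trivial condition, $K(\zeta,x)$ consists of the pairs $(c,a)$ such that $a\subseteq\kappa$ is nonempty, closed and bounded, $c\in\kappa^{\max a}$, and
$$\sigma_\delta\ne(t_\zeta,x,c){\restriction}\delta\qquad\text{for all }\delta\in a.$$
The order is end extension. This forcing adds $c\in\kappa^\kappa$ and a club disjoint from $S_{(t_\zeta,x,c)}$. Its only tree has label ζ and consists of the proper initial segments of $(t_\zeta,x,c)$.

**Lemma 3.2.** $K(\zeta,x)$ is admissible.

*Proof.* In any condition we can lengthen $c$ arbitrarily and then add one new top point to $a$. To do this, append one more entry to $c$, chosen to disagree with σ at the new length.

If $C$ is the $\mathbb C$-generic club, the conditions with $\max a\in C$ form a dense ${<}\kappa$-closed set. This gives (A0).

An $N$-generic $g$ determines $c{\restriction}\delta$ and a cofinal subset of $\delta=\delta_N$. It misses exactly when $\sigma_\delta\neq(t_\zeta,x,c){\restriction}\delta$. A bound forces δ into the generic club, which gives (A2). If $g$ misses, add δ to the club and lengthen $c$ to agree with the given pattern. This gives (A1). ∎

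### Iteration

In an iteration $\langle P_\xi,\dot Q_\xi\rangle$ of admissible forcings, we take each $\dot Q_\xi$ to be a separative preorder on κ. If $P_\xi$ is admissible, the labels of $\dot Q_\xi$ are forced to lie below some fixed $\lambda<\kappa^+$. Padding with empty trees, we index its trees by $\lambda\times\kappa$, with the first coordinate as label. The iteration is annotated by the trees of all its iterands.

**Lemma 3.3.** Consider an iteration of admissible forcings of length $\alpha\le\kappa^+$, with $P_\xi$ admissible for all $\xi<\alpha$. Let $N$ be a model containing the iteration, let $\beta\le\alpha$, and let $g\subseteq P_\alpha\cap N$ be directed. Suppose that for every $\xi\in N\cap\beta$, the set $g{\restriction}(\xi+1)$ generates an $N$-generic filter that misses.

Then $g{\restriction}\beta$ has a lower bound in $P_\beta$. It can be chosen to force that all trees of $P_\beta$ indexed in $N$ obey a given pattern above $\delta_N$.

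*Proof.* Members of $g$ have support contained in $N$. Define $q$ recursively with support $N\cap\beta$.

Suppose $\xi\in N\cap\beta$ and $q{\restriction}\xi$ is below every member of $g{\restriction}\xi$. Let $G_\xi\ni q{\restriction}\xi$ be generic. By (F1), $N[G_\xi]$ is a model of height $\delta_N$. Since $g{\restriction}(\xi+1)$ is generic over $N$, the set $\{p(\xi)^{G_\xi}:p\in g\}$ generates an $N[G_\xi]$-generic filter $g(\xi)$ on $Q_\xi$.

The filters $g(\xi)$ and $g{\restriction}(\xi+1)$ make the same decisions about membership of nodes from $N$ in trees indexed in $N$. So $g(\xi)$ misses. Let $q(\xi)$ name a bound supplied by (A1). ∎

**Lemma 3.4.** An iteration of admissible forcings of length $\alpha<\kappa^+$ is admissible.

*Proof.* We use induction on α. Lemma 3.3 gives (A1). If $g$ has a bound, take a generic filter containing it. For $\xi\in N\cap\alpha$, the filter $g(\xi)$ above is then contained in the $Q_\xi$-generic filter. So it has a bound, and hence misses. This gives (A2).

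*Clause (A0).* For $\alpha=\xi+1$, use the equivalence of $P_\alpha\times\mathbb C$ with $P_\xi*(\dot Q_\xi\times\mathbb C)$.

Let α be a limit and work in $W[C]$, where $C$ is $\mathbb C$-generic. Each $P_\xi$ with $\xi<\alpha$ is distributive there. Call a model $N$ of $W$ *suitable* if it contains the iteration and $\delta_N\in C$. Every small subset of $H(\kappa^{++})^W$ is contained in a suitable model, and small increasing unions of suitable models are suitable. Every generic filter over a suitable model misses.

We first show:

(∗) For every suitable $N$ and $p\in P_\alpha$ there is $q\le p$ such that, for all $\xi\in N\cap\alpha$, the condition $q{\restriction}\xi$ lies in every dense open subset of $P_\xi$ belonging to $N$.

Enumerate $N\cap\alpha$ increasingly as $\langle\xi_j:j<\mu\rangle$, and put $\beta_j=\sup_{k<j}\xi_k$. For $j\le\mu$ we build descending conditions $p_j$ and a continuous increasing sequence of suitable models $N_j$. We start with $p$ and $N$, and we keep $p_j$ equal to $p$ from $\beta_j$ on.

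To obtain $p_{j+1}$, strengthen $p_j{\restriction}\xi_j$ so that for each $\xi\in N_j$ with $\xi\le\xi_j$, its restriction to ξ lies in all dense open subsets of $P_\xi$ in $N_j$. This is possible because $P_{\xi_j}$ is distributive. Choose $N_{j+1}\ni p_{j+1}$. At a limit $j$, apply Lemma 3.3 to $N_j$, $\beta_j$ and $\{p_{k+1}:k<j\}$, and append the rest of $p$. Then $q=p_\mu$ proves (∗).

Now let $D_j$, for $j<\nu<\kappa$, be dense open subsets of $P_\alpha$ in $W[C]$. Below any given condition, build descending $p_j$ and continuous increasing suitable $N_j$ once more. This time choose $p_{j+1}\in D_j$ satisfying (∗) for $N_j$, and choose $N_{j+1}\ni p_{j+1}$. At limits apply Lemma 3.3 with $\beta=\alpha$. The condition $p_\nu$ lies in every $D_j$. This proves (A0).

*Size.* Given $p$, use (F2) to find an $N$-generic $g\ni p$ with a bound. Let
$$a=\{(\xi,v)\in N\cap(\alpha\times\kappa):g\text{ forces }v\in\dot G(\xi)\}.$$
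The statement "$v\in\dot G(\xi)$ for all $(\xi,v)\in a$" has nonzero Boolean value.

By induction on $\xi\in N\cap\alpha$, it implies $r(\xi)^{G_\xi}\in G(\xi)$ for all $r\in g$. Indeed, the induction hypothesis gives $g{\restriction}\xi\subseteq G_\xi$, and $g{\restriction}\xi$ decides $r(\xi)$ to be some $v$ with $(\xi,v)\in a$. So the statement implies $p\in G$. There are only κ small subsets of $\alpha\times\kappa$. Hence the Boolean completion of $P_\alpha$ has a dense subset of size at most κ. ∎

The next lemma is the Larson–Shelah argument. It says that the trees account for every certificate.

**Lemma 3.5.** Let $R$ be admissible in $W_0$ and let $G$ be $R$-generic. If $z\in\Omega^\kappa\cap W_0[G]$ is not a branch of any tree of $R$, then $S_z$ is stationary in $W_0[G]$.

*Proof.* We may assume $I=\kappa$. In $V$, let $p_0\in\mathbb S*\dot R$ force the hypotheses and force that $\dot E$ is club. The forcing $\mathbb S*\dot R$ is distributive below $p_0$. Choose increasing models $N_n$ containing these objects, and descending $p_{n+1}\in N_{n+1}$ lying in all dense open sets from $N_n$. Put $N=\bigcup_nN_n$ and $\delta=\delta_N$.

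The $p_n$ decide $\dot z{\restriction}\delta$, say as $y$. Their first coordinates have a union of length exactly δ. Extend this union by setting $\sigma_\delta=y$.

The resulting condition forces that the second coordinates generate an $N[\sigma]$-generic filter $g$. For each $i<\delta$, some $p_n$ forces a specific proper initial segment of $y$ out of $\dot T_i$. So $g$ misses and has a bound. That bound forces $\delta\in\dot E\cap S_{\dot z}$. ∎

## 4. Spreading a forcing along a tree

Fix an admissible $R$ with $|R|\le\kappa$ and $I=\kappa$. Fix the tree $U$ of a Borel\* code, and take its nodes to be ordinals below κ. Inequalities between nodes refer to the tree order. Fix a filtration $\vec N=\langle N_\delta:\delta\in E\rangle$ containing these objects.

A *state* is a pair $(\delta,g)$ where $\delta\in E$ and $g$ is an $N_\delta$-generic filter on $R$ with a bound. By (A2), clause (A1) applies to every state.

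### The forcing $R^U$

A condition is a quadruple $p=(\gamma,d,e,c)$ satisfying (C1)–(C4) below.

**(C1)** $\gamma<\kappa$, and $d\subseteq U$ is small and downward closed. The function $e$ assigns to each $w\in d$ a state $(\delta_w,g_w)$ with $w\in N_{\delta_w}$ and $\delta_w\le\gamma$. If $u<w$, then $\delta_u\le\delta_w$ and $g_u\subseteq g_w$.

For a chain $b\subseteq d$, put $\delta_b=\sup_{w\in b}\delta_w$ and $g_b=\bigcup_{w\in b}g_w$. If $b\neq\emptyset$, then $g_b$ is $N_{\delta_b}$-generic by continuity.

**(C2)** $(\delta_b,g_b)$ is a state for every nonempty chain $b\subseteq d$.

**(C3)** $c$ is a partial function on γ. Each value is either the symbol "check" or a pair $(v,u^*)$ with $v<\kappa$ and $u^*\in U\cup\{\infty\}$.

For $\alpha<\gamma$ let $d_\alpha=\{w\in d:\delta_w\le\alpha\}$. For $w\in U\setminus d_\alpha$, let $\operatorname{ex}_\alpha(w)$ be the least node $\le w$ outside $d_\alpha$. Each $w\in U$ receives a pattern $s_w$. For $\alpha\in\operatorname{dom}c$ with $w\notin d_\alpha$, set
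$$s_w(\alpha)=\begin{cases}\operatorname{ex}_\alpha(w)&\text{if }c(\alpha)=\text{check},\\ v&\text{if }c(\alpha)=(v,u^*)\text{ and }\operatorname{ex}_\alpha(w)\ne u^*.\end{cases}$$
In all other cases $s_w(\alpha)$ is undefined.

**(C4)** If $u\le w$ are in $d$, $i<\delta_u\le\alpha$ and $\alpha\in\operatorname{dom}s_w$, then $g_w$ forces that $\dot T_i$ obeys $s_w{\restriction}\{\alpha\}$.

We put $p'\le p$ if $\gamma'\ge\gamma$, $e'\supseteq e$, $c'{\restriction}\gamma=c$, and $\delta_w>\gamma$ for all $w\in d'\setminus d$. Thus passing to an extension does not change $d_\alpha$ or $s_w(\alpha)$ for $\alpha<\gamma$. Clearly $|R^U|=\kappa$.

Informally, a check makes the trees record a path through $U$. A value $(v,u^*)$ prescribes the entry $v$, with an exemption above $u^*$.

**Lemma 4.1.** Let $p$ be a condition, let $w_0$ be minimal in $U\setminus d$, and let $w\ge w_0$. Let $b$ be the set of predecessors of $w_0$. There is a bound $r$ for $g_b$ forcing that $\dot T_i$ obeys $s_{w_0}{\restriction}[\delta_b,\gamma)$ for every $i<\delta_b$. For any such $r$, there is an extension of $p$ with $w$ in its domain and $r\in g_{w_0}$.

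*Proof.* If $b=\emptyset$, any $r$ works. Otherwise $r$ exists by (C2) and (A1).

By (F2), choose a state $(\delta,g)$ with $\delta>\gamma$, $w\in N_\delta$ and $r\in g$. Then $g_b\subseteq g$. Assign this state to all nodes of the interval $[w_0,w]$, and replace γ by δ. Clauses (C1)–(C3) are clear.

In (C4), the only new cases have $u\in b$ and upper node in $[w_0,w]$. The pattern of such a node is $s_{w_0}$. If $\alpha\ge\delta_b$, then $r$ witnesses (C4). If $\delta_u\le\alpha<\delta_b$, choose $w'\in b$ with $\delta_{w'}>\alpha$. Then $u<w'$ and $s_{w'}(\alpha)=s_{w_0}(\alpha)$, so a member of $g_{w'}$ witnesses (C4). ∎

Hence the generic filter assigns a state to every node. We can always increase γ and add a new check, so the checks are generically unbounded in κ.

Annotate $R^U$ by the trees $\dot T_{u,i}$, for $u\in U$ and $i<\kappa$, where $\dot T_{u,i}$ has label $\ell(i)$ and
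$$T_{u,i}=\begin{cases}\bigcup_{w\ge u}T_i[g_w]&\text{if }i<\delta_u,\\ \emptyset&\text{otherwise.}\end{cases}\tag{1}$$

**Lemma 4.2 (Transfer).** Let $X=(U,\Lambda)$ and $x\in W$. Suppose $R$ forces that the strategy $\dot f$ witnesses $x\in X$, and $\vec N$ contains $\dot f$. Then $R^U$ forces $x\in X$.

*Proof.* For a ∪-node $u$, let $f'(u)$ be the value of $\dot f(u)$ decided by $g_u$. Suppose a leaf $w$ follows $f'$. Since $g_u\subseteq g_w$ for all $u<w$, a bound for $g_w$ forces that $w$ follows $\dot f$. Hence $x\in\Lambda(w)$. ∎

The *union* of a directed set of conditions is taken coordinatewise. It need not be a condition.

**Lemma 4.3 (Decoding).** In any extension, let $(\gamma,d,e,c)$ be the union of a directed set of conditions, where $\gamma\le\kappa$ is a limit. Suppose the checks are unbounded in γ and $\delta_w<\gamma$ for all $w\in d$. Let $u\in d$, $i<\delta_u$ and $y\in\Omega^\gamma$. Suppose every proper initial segment of $y$ lies in $\bigcup\{T_i[g_w]:u\le w\in d\}$.

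Then there is a downward closed chain $b\subseteq d$ with $u\in b$ and $\delta_b=\gamma$ such that every proper initial segment of $y$ lies in $\bigcup_{w\in b}T_i[g_w]$.

*Proof.* For $\beta<\gamma$ choose $w_\beta\ge u$ in $d$ with $y{\restriction}\beta\in T_i[g_{w_\beta}]$. Then $\beta<\delta_{w_\beta}$.

For a check $\alpha\ge\delta_u$ put $v_\alpha=y^2(\alpha)$. By (C4),
$$v_\alpha=\operatorname{ex}_\alpha(w_\beta)\le w_\beta\qquad\text{whenever }\alpha<\beta<\gamma.$$
So the $v_\alpha$ are pairwise comparable members of $d$ above $u$, and $\delta_{v_\alpha}>\alpha$. Let $b$ be their downward closure.

Fix $\beta_0<\gamma$ and a check $\alpha\ge\delta_{w_{\beta_0}}$. Then $y{\restriction}\beta_0\in N_{\delta_{v_\alpha}}$, so $g_{v_\alpha}$ decides whether $y{\restriction}\beta_0\in\dot T_i$. For $\beta>\alpha$, the larger filter $g_{w_\beta}$ decides this positively. So $y{\restriction}\beta_0\in T_i[g_{v_\alpha}]$. ∎

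**Lemma 4.4.** $R^U$ is admissible. Moreover, let $N$ be a model containing $\vec N$ and $R^U$, and put $\delta=\delta_N$. Let $h$ be an $N$-generic filter that misses, with union $(\delta,d,e,c)$. Suppose $u^*\in U$ has height δ and its set $b$ of predecessors is contained in $d$.

Then for every bound $r$ for $g_b$ and every pattern $s$ above δ, there is a bound for $h$ forcing that

- $r\in g_{u^*}$, and
- $\dot T_{u,i}$ obeys $s$ for all $u\in d\setminus b$ and $i<\delta$.

*Proof.* The union $(\gamma,d,e,c)$ of a small directed set of conditions satisfies (C1), (C3) and (C4). A chain $b'$ with $\delta_{b'}<\gamma$ lies in the domain of one of the conditions, by the definition of the order. Consequently:

(†) The union is a condition, and hence a lower bound, if and only if $g_{b'}$ misses for every nonempty chain $b'\subseteq d$ with $\delta_{b'}=\gamma$.

In $W[C]$, the conditions with $\gamma\in C$ therefore form a dense ${<}\kappa$-closed set. This proves (A0).

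Let $N$ be as in the statement and let $h$ be any $N$-generic filter. Its union has $\gamma=\delta$ and $d=U\cap N$. The checks are unbounded in δ, and all $\delta_w$ are below δ. By genericity, $T_{u,i}[h]$ is given by (1) with $w$ restricted to $d$.

If $h$ hits $\dot T_{u,i}$, Lemma 4.3 gives a chain $b'$ with $\delta_{b'}=\delta$ such that $g_{b'}$ hits $\dot T_i$. Conversely, given such a chain, $h$ hits $\dot T_{u,i}$ for every $u\in b'$ with $\delta_u>i$. By (†), $h$ misses exactly when its union is a condition.

If a generic filter contains $h$, then any of its members with first coordinate at least δ has $d$ inside its domain. So (C2) holds for $d$, and $h$ misses. This proves (A2).

Suppose $h$ misses. Extend its union by raising γ above $\operatorname{dom}s$ and setting $c(\alpha)=(s(\alpha),\infty)$ for $\alpha\in\operatorname{dom}s$. In any further extension, let $u\in d$, $i<\delta_u$ and $w\ge u$. Let $z\in T_i[g_w]$ have length greater than some $\alpha\in\operatorname{dom}s$. Then $\delta_u\le\alpha<\delta_w$, so (C4) gives $z^2(\alpha)=s(\alpha)$. This proves (A1).

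For the last assertion, set $c(\alpha)=(s(\alpha),u^*)$ instead. If $w\ge u\in d\setminus b$, then $w\not\ge u^*$, so the preceding argument still applies to $\dot T_{u,i}$. The node $u^*$ is minimal outside $d$, and $s_{u^*}$ is undefined from δ on. Also $\delta_b=\delta$, because each $\delta_w$ exceeds the height of $w$. So Lemma 4.1 lets us put $r$ into $g_{u^*}$. ∎

Next we analyse what happens if $U$ later acquires a κ-branch. The argument is related to Schlicht's analysis of the branches of a generic perfect tree [Sc].

**Lemma 4.5 (Quotients).** Let $Q=R^U*\dot R'$, where $\dot R'$ is forced to be admissible. Let $H$ be $Q$-generic over $W$, let $b\in W[H]$ be a κ-branch of $U$, and put $G=\bigcup_{w\in b}g_w$.

Then $G$ is $R$-generic over $W$, and $W[H]$ is an extension of $W[G]$ by an admissible forcing $Q'$. Every $Q'$-extension of $W[G]$ is a $Q$-extension of $W$ in which each nonempty tree of $Q'$ is a tree of $Q$ with the same label.

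*Proof.* By Lemmas 3.4 and 4.4, $Q$ is admissible. Pass to a dense subset of size κ. Then restrict to a condition in $H$ forcing that $\dot b$ is a κ-branch. Let $\dot G$ be the corresponding name for $G$. It names a filter on $R$.

Define a *reduced list* of trees. It consists of the trees of $\dot R'$ and the trees
$$T'_{u,i}=\begin{cases}T_{u,i}&\text{if }u\notin b,\\ \emptyset&\text{if }u\in b,\end{cases}$$
with their original labels.

*Step 1: prescribing $G$ beyond a model.* Work in $W$. Let $N$ be a model containing all these objects, put $\delta=\delta_N$, and let $h$ be $N$-generic for $Q$. Its first coordinates generate an $N$-generic filter $h_0$ on $R^U$. The filter $h$ decides the first δ nodes of $\dot b$, giving a chain $b_h\subseteq U\cap N$. Put $g_h=g_{b_h}$. This filter is $N_\delta$-generic, and $h$ forces each of its members into $\dot G$. We claim:

(‡) Suppose $h$ misses, $r$ is a bound for $g_h$, and $s$ is a pattern above δ. Then $h$ has a bound forcing that $r\in\dot G$ and that all reduced trees indexed in $N$ obey $s$.

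Since $h$ has a bound, there is a node $u^*$ of height δ above $b_h$. This node is unique, so every bound for $h$ forces $u^*\in\dot b$. Apply Lemma 4.4 to $h_0,u^*,r,s$. As in Lemma 3.3, the resulting condition forces that the second coordinates of $h$ generate a generic filter on $\dot R'$ that misses. Append a name for a bound given by (A1). This proves (‡).

*Step 2: $G$ is generic.* Let $q\in Q$, and let $D\in W$ be a dense open subset of $R$. By (F2), choose $N$ and $h\ni q$ with a bound. Then $h$ misses, and $g_h$ has a bound by (C2). Choose that bound $r$ in $D$. By (‡), some condition compatible with $q$ forces $\dot G\cap D\ne\emptyset$. So $\dot G$ is forced to be generic.

*Step 3: the quotient.* In $W[G]$, let
$$Q'=\{q\in Q:\text{there is no }r\in G\text{ with }q\Vdash r\notin\dot G\},$$
annotated by the reduced list. This is the usual quotient. Its generic filters over $W[G]$ are the $Q$-generic filters over $W$ that evaluate $\dot G$ as $G$. Every dense subset of $Q$ in $W$ meets $Q'$ in a dense set.

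It remains to prove that $Q'$ is admissible. Every $Q'\times\mathbb C$-extension of $W[G]$ is a $Q\times\mathbb C$-extension of $W$, so (A0) holds.

Take a filtration $\langle M_\delta\rangle$ in $W$ containing all the relevant objects. By (F1) and (F2), for club many δ the filter $G\cap M_\delta$ is $M_\delta$-generic, and the corresponding $M_\delta[G]$ form a filtration in $W[G]$. Fix such an $N=M_\delta$ and an $N[G]$-generic filter $h$ on $Q'$.

Then $h\in W$, and $h$ is $N$-generic for $Q$. It makes the same decisions about nodes of trees whether we force with $Q$ or with $Q'$. Also
$$g_h=G\cap N.$$
Otherwise these two $N_\delta$-generic filters would contain incompatible conditions. A member of $h$ would then force a member of $G$ out of $\dot G$, contrary to $h\subseteq Q'$.

If $h$ has a bound in $Q'$, it is contained in a $Q$-generic filter, so it has a bound in $Q$. It then hits no tree of $Q$, and hence no reduced tree. This proves (A2).

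For (A1), suppose $h$ hits no reduced tree. We first show that it hits no tree of $Q$. Otherwise it hits some $\dot T_{u,i}$. Lemma 4.3 gives a downward closed chain $b'\ni u$ with $\delta_{b'}=\delta$ such that $g_{b'}$ hits $\dot T_i$. For each $u'\ge u$ in $b'$, the filter $h$ hits $\dot T_{u',i}$. It does not hit $\dot T'_{u',i}$, so $u'\in b_h$. Thus $b'\subseteq b_h$, and $g_h=G\cap N$ hits $\dot T_i$. But $G\cap N$ has a bound in $R$, which contradicts (A2) for $R$.

Now fix a pattern $s$ above δ. Let $A\in W$ be the set of bounds for $h$ in $Q$ which force all reduced trees indexed in $N$ to obey $s$. We must show that $A\cap Q'\ne\emptyset$.

If not, some $r\in G$ forces in $R$ that $A$ is disjoint from the quotient. We may assume that $r$ is a bound for $G\cap N=g_h$. By (‡), some $q\in A$ forces $r\in\dot G$. Take a $Q$-generic filter containing $q$. It evaluates $\dot G$ as an $R$-generic filter containing $r$, and $q$ belongs to the corresponding quotient. This contradicts the choice of $r$. ∎

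## 5. Safe trees

Let $\langle X_\zeta:\zeta<\lambda\rangle$ be a sequence of codes in a good universe $W$, with $\lambda<\kappa^+$. In $W$ and all its good extensions, define classes $\Gamma_\zeta$ for $\zeta\le\lambda$ by recursion.

- $R\in\Gamma_\zeta$ if $R$ is admissible and forces that each of its trees with label $\xi<\zeta$ is ξ-safe.
- A tree $T$ is *ξ-safe* if every member of $\Gamma_\xi$ forces that $T$ has no κ-branch $z$ with $z^1\in X_\xi$.

To formalize the recursion, pass to a $\mathrm{Col}(\omega,\kappa^+)$-extension of $W$. There the good extensions of $W$ form a set-indexed family, and all the required generic filters exist. The two clauses are an ordinary recursion on ζ over this family. The collapse extension is also a $\mathrm{Col}(\omega,\kappa^+)$-extension of each member of the family. By homogeneity, each member defines its own classes $\Gamma_\zeta$ by the same formula and satisfies the two clauses.

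The classes decrease with ζ, and $\Gamma_\zeta$ depends only on $\langle X_\xi:\xi<\zeta\rangle$. Each class contains the trivial forcing and is closed under passing to cones. If some condition forces $\dot R\in\Gamma_\zeta$, we may assume this is forced outright, by using the trivial forcing elsewhere.

**Lemma 5.1.** $\Gamma_\zeta$ is closed under iterations of length less than $\kappa^+$.

*Proof.* We use induction on ζ, in all good extensions simultaneously. The iteration is admissible by Lemma 3.4.

Let $T$ be a tree of the β-th iterand, with label $\xi<\zeta$. It is ξ-safe just after that iterand. By the induction hypothesis, the rest of the iteration followed by any member of $\Gamma_\xi$ belongs to $\Gamma_\xi$. So $T$ is still ξ-safe at the end of the iteration. ∎

**Lemma 5.2.** Let $\eta\le\lambda$ and $R\in\Gamma_\eta$, and form $R^U$ as in Section 4.

1. $R^U\in\Gamma_\eta$.
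2. If no member of $\Gamma_\eta$ adds a κ-branch to $U$, then $R^U\in\Gamma_\lambda$.

*Proof.* (1) We show $R^U\in\Gamma_\zeta$ by induction on $\zeta\le\eta$. The case $\zeta=0$ is Lemma 4.4, and limit stages are immediate.

Suppose $\zeta<\eta$ and $R^U\in\Gamma_\zeta\setminus\Gamma_{\zeta+1}$. Then there are a name $\dot R'$ for a member of $\Gamma_\zeta$ and a generic $H$ for $Q=R^U*\dot R'$ such that, in $W[H]$, some tree $T_{u,i}$ with label ζ has a κ-branch $z$ with $z^1\in X_\zeta$.

Apply Lemma 4.3 with $\gamma=\kappa$. The resulting chain $b$ has $\delta_b=\kappa$, so it is a κ-branch of $U$. Let $G$ and $Q'$ be given by Lemma 4.5. By the conclusion of Lemma 4.3, $z$ is a branch of $\dot T_i^G$.

By Lemma 5.1, $Q\in\Gamma_\zeta$. The last sentence of Lemma 4.5 then shows that $Q'\in\Gamma_\zeta$ in $W[G]$. Thus $\dot T_i^G$ is not ζ-safe in $W[G]$. Since $\ell(i)=\zeta<\eta$, this contradicts $R\in\Gamma_\eta$.

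(2) Let $\eta\le\xi<\lambda$, and let $\dot R'$ be an $R^U$-name for a member of $\Gamma_\xi\subseteq\Gamma_\eta$. By (1) and Lemma 5.1, $R^U*\dot R'\in\Gamma_\eta$, so it adds no κ-branch to $U$. By Lemma 4.3, no $T_{u,i}$ has a κ-branch in its extension. Hence the trees with label ξ are forced to be ξ-safe. ∎

## 6. Proof of Theorem A

### The iteration

Over $W_0$ we define an iteration $\langle P_\alpha,\dot Q_\alpha:\alpha<\kappa^+\rangle$, with limit $P$ and intermediate universes $W_\alpha$. We also define a continuous nondecreasing sequence of ordinals $\eta_\alpha<\kappa^+$ with $\eta_0=0$, and codes $X_\zeta$. These may depend on the generic filter. We maintain:

(I) The sequence $\langle X_\zeta:\zeta<\eta_{\alpha+1}\rangle$ belongs to $W_\alpha$. In $W_\alpha$ we have $Q_\alpha\in\Gamma_{\eta_{\alpha+1}}$, and all labels of $Q_\alpha$ are below $\eta_{\alpha+1}$.

Some labels will be declared *active*. Every other label ζ receives a fixed code $X_\zeta$ that defines the empty set in all extensions. For such ζ, every tree is ζ-safe.

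At stage α, bookkeeping presents one of the following two tasks in $W_\alpha$. If it presents neither, we do nothing.

**Task 1: a Borel\* code $X=(U,\Lambda)$.**

(a) If some $R\in\Gamma_{\eta_\alpha}$ forces that $U$ has a κ-branch, let $Q_\alpha=R$. Choose $\eta_{\alpha+1}\ge\eta_\alpha$ above its labels, and make the new labels inactive.

(b) Otherwise declare $\eta_\alpha$ active and set $X_{\eta_\alpha}=X$. Put $\eta_{\alpha+1}=\eta_\alpha+1$ and let $Q_\alpha$ be trivial.

In both cases (I) holds.

**Task 2: an active $\eta<\eta_\alpha$ and some $x\in\kappa^\kappa$.**

Let $U$ be the tree of $X_\eta$. When η was activated, no member of $\Gamma_\eta$ could add a κ-branch to $U$. All subsequent iterands belong to $\Gamma_\eta$. By Lemma 5.1, no member of $\Gamma_\eta$ in $W_\alpha$ adds a κ-branch to $U$.

(a) If some $R\in\Gamma_\eta$ forces $x\in X_\eta$, let $Q_\alpha=R^U$, formed with a filtration containing a name for a witnessing strategy. Choose $\eta_{\alpha+1}\ge\eta_\alpha$ above its labels, and make the new labels inactive. Lemma 5.2(2) gives (I). By Lemma 4.2, $x\in X_\eta$ holds in $W_{\alpha+1}$.

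(b) Otherwise let $Q_\alpha=K(\eta,x)$ and $\eta_{\alpha+1}=\eta_\alpha$. The only label of this forcing is η, so it belongs to $\Gamma_\eta$. Its composition with any further member of $\Gamma_\eta$ also belongs to $\Gamma_\eta$. By the case assumption and closure under cones, that composition forces $x\notin X_\eta$. The only branch $z$ of the tree of $K(\eta,x)$ has $z^1=x$. So this tree is η-safe, and (I) holds.

By Lemma 3.4, each $P_\alpha$ with $\alpha<\kappa^+$ is distributive and is equivalent to a forcing of size at most κ. Direct limits are taken at all stages of cofinality κ, so $P$ is $\kappa^+$-c.c. [B]. Hence every element of $H(\kappa^+)$ in the final extension appears in some $W_\alpha$, and $P$ is distributive.

Each $W_\alpha$ satisfies $2^\kappa=\kappa^+$. So we can arrange the bookkeeping to treat every Borel\* code of the final extension, and every pair $(\eta,x)$ with η active.

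### Every Borel\* set is Δ¹₁

Let $X=(U,\Lambda)$ be a Borel\* code in the final extension. Since $U$ has no κ-branch, case 1(b) occurred when $X$ was treated. So $X=X_\eta$ for an active η. We claim that, for all $x\in\kappa^\kappa$,
$$x\notin X\iff\exists c\in\kappa^\kappa\ \big(S_{(t_\eta,x,c)}\text{ is nonstationary}\big).\tag{2}$$

Suppose $x\notin X$. By upward absoluteness, case 2(a) did not occur for $(\eta,x)$. So we forced with $K(\eta,x)$, which supplies $c$.

Conversely, suppose that $x\in X$ and that $S_z$ is nonstationary, where $z=(t_\eta,x,c)$. Choose β after the activation of η such that $W_\beta$ contains $z$, a strategy witnessing $x\in X$, and a club disjoint from $S_z$. By Lemma 3.5 applied to $P_\beta$, the sequence $z$ is a branch of a tree $T$ of some $Q_\alpha$ with $\alpha<\beta$.

Since $z^0=t_\eta$, the label of $T$ is η. By (I), $\eta<\eta_{\alpha+1}$ and $T$ is η-safe in $W_{\alpha+1}$. By Lemma 5.1, $W_\beta$ is an extension of $W_{\alpha+1}$ by a member of $\Gamma_\eta$. But in $W_\beta$ the tree $T$ has the branch $z$ with $z^1\in X_\eta$. This contradiction proves (2).

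Consider the triples $(x,c,\varphi)$ such that $\varphi:\kappa\to\kappa$ is increasing and continuous and
$$\sigma_{\varphi(j)}\ne(t_\eta,x,c){\restriction}\varphi(j)\qquad\text{for all }j<\kappa.$$
They form a closed set. By (2), its projection is the complement of $X$. Since Borel\* sets are $\Sigma^1_1$, the set $X$ is $\Delta^1_1$. The reverse inclusion $\Delta^1_1\subseteq\mathrm{Borel}^*$ is the theorem of Mekler and Väänänen.

### Closure of the forcing

In $V$, the forcing $\mathbb P=\mathbb S*\dot P$ is distributive and $\kappa^+$-c.c., and we may take it to have size $\kappa^+$. Let $\mathbb D$ consist of the pairs $(N,g)$, where $N$ is a model containing $\mathbb P$ and the name for the iteration, and $g$ is $N$-generic for $\mathbb P$. Order $\mathbb D$ by reverse inclusion in both coordinates. It is closed under unions of small directed sets.

Each such $g$ has a bound. To see this, take the union of its first coordinates, set $\sigma_{\delta_N}=*$, and apply Lemma 3.3. So
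$$(N,g)\longmapsto[\![g\subseteq\dot G]\!]$$
is an order-preserving map into the nonzero part of the Boolean completion of $\mathbb P$. By (F2), its range is dense, and any two pairs with compatible images have a common extension. Thus it is a dense embedding.

Since $(\kappa^+)^{<\kappa}=\kappa^+$, closing off gives a subposet of $\mathbb D$ of size $\kappa^+$ with the same properties. This proves Theorem A. ∎

## 7. Proof of Theorem B

Start with $L$. Take the Easton-support iteration which, at each uncountable regular κ, forces with the poset of Theorem A. The iterand at κ is ${<}\kappa$-closed, is $\kappa^+$-c.c. and has size $\kappa^+$. By the standard factor analysis of reverse Easton iterations [B, C], the iteration and its initial segments preserve ZFC, cofinalities and GCH. In particular, Theorem A applies at each stage.

The part of the iteration after stage κ is ${<}\kappa^+$-closed, so it does not change $H(\kappa^+)$. The equality $\mathrm{Borel}^*=\Delta^1_1$ on $\kappa^\kappa$ is a statement about $H(\kappa^+)$. This proves (1).

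In ZFC, disjoint $\Sigma^1_1$ subsets of $\kappa^\kappa$ are separated by a Borel\* set when $\kappa^{<\kappa}=\kappa$ [MV, FHK]. Thus (1) implies (2).

Under the same assumption, every $M_{\kappa^+\kappa}$-definable set of structures on κ is Borel\* [HK, §2]. Every isomorphism-invariant $\Delta^1_1$ set of such structures is $M_{\kappa^+\kappa}$-definable [FHK]. Together with (1), and the closure of $\Delta^1_1$ under complements, these two facts give (3). ∎
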